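\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\ub}{\underline{u}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Elastic bodies at weak null singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a freely falling nonlinear elastic test body with a free surface reaches a weak null singularity without forming shocks and with continuous strain. No symmetry is assumed, and the estimates are uniform in the size of the body. We also bound the strain on arrival, and show that the bound is sharp at a mass inflation singularity.
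\end{abstract}

\maketitle

\section{Introduction}

The interior of a rotating or charged black hole is expected to be bounded, in part, by a weak null singularity. This is a null hypersurface on which the curvature diverges although the metric remains continuous. Strong cosmic censorship rests on the presence of this singularity, and so one would like to know what it does to an object that falls into it. The most basic question is whether a solid body is destroyed before it gets there.

The geometry is by now well studied. Weak null singularities were found in the mass inflation models of \cite{PI,O1}, and they form in spherically symmetric charged black holes \cite{Da,LO}. Vacuum examples without symmetry were constructed in \cite{OF,Lu}, and rotating black holes are treated in \cite{DL,Gu,LS}. The fate of infalling bodies is less clear. Ori \cite{O1,O2} observed that the tidal force, integrated twice, is finite, and predicted that objects are not crushed. Herman and Hiscock \cite{HH} argued that the singularity is fatal nevertheless; see \cite{Bu,MKB} for later work. These arguments use geodesic deviation or simple mechanical models, which cannot detect the steepening of elastic waves. Rigorous results for continuous matter are recent. Song \cite{So} constructed weak null singularities for the Einstein--Euler system at which the fluid remains continuous. Mancheva \cite{Ma} showed on fixed spherically symmetric backgrounds that the density of dust stays bounded, in contrast with that of a stiff fluid. Neither work involves a boundary condition at a material surface, and \cite{So} points out that further difficulties are expected there. For elastic bodies with a free surface, the available theorems \cite{Ko,BW,AOS} give short time existence in regular spacetimes.

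The surface causes a real difficulty. Away from it, one can commute the equations with vector fields tangent to the singular hypersurface, as in \cite{So}. At the surface one of these fields is transverse to the boundary, while the time derivative, which respects the boundary condition, falls on the singularity. Physically, a changing metric excites a solid through its surface \cite{HMP}. The surface therefore emits elastic waves of unbounded frequency as the singularity is approached, and one must show that they neither break nor add up to a large strain. Small bodies present a second difficulty, since the time of fall is then an unbounded number of sound crossing times.

We use the standard model of relativistic elasticity \cite{BS,BW} on a given spacetime. A motion of the body $\B_\ell=\ell\B$ is a map $(t,X)\mapsto(t,\phi(t,X))$. Its \emph{state} is
\[
z=(\gamma,v,F)=\bigl(g(t,\phi),\,\p_t\phi,\,D\phi\bigr).
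\]
The state determines the four-velocity $U$ and the Cauchy--Green matrix $C$ by
\[
\kappa=\sqrt{-\gamma((1,v),(1,v))},\quad U=\frac{(1,v)}{\kappa},\quad
h_{ab}=\gamma_{ab}+U_aU_b,\quad C=F^{T}hF.
\]
The matrix $C-I$ measures the strain. The Lagrangian is $\mathcal L(z)=\kappa\,e(C)$, where $e$ is the energy per unit reference volume. With $n$ the outward normal, the equations of motion are
\begin{align}
\p_\mu\Pi^\mu&=f\quad\text{in }\B_\ell,\label{eq}\\
n_i\Pi^i&=0\quad\text{on }\p\B_\ell,\label{bc}
\end{align}
where $\Pi^\mu_a=\p\mathcal L/\p(\p_\mu\phi^a)$ and $f_a=(\p\mathcal L/\p\gamma)\cdot(\p_ag)(t,\phi)$. Our assumptions are as follows.
\begin{enumerate}
\item[(i)] $\mathcal O\subset\R^3$ is a ball centred at the origin, and $g=(g_{\mu\nu}(t,x))$ is a continuous Lorentzian metric on $[-T_0,0]\times\mathcal O$ that is smooth for $t<0$ and has $g^{00}(0,0)\le0$.
\item[(ii)] For a positive nondecreasing function $\omega$,
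\begin{equation}\label{dini}
|\p^\alpha g|\le\frac{\omega(|t|)}{|t|^{|\alpha|}}\quad(1\le|\alpha|\le4),
\qquad \Theta(\sigma):=\int_0^\sigma\frac{\omega(\sigma')}{\sigma'}\,d\sigma'<\infty .
\end{equation}
We normalize $\omega$ so that $\sigma^{-1/4}\omega(\sigma)$ is nonincreasing.\footnote{This is no restriction. The function $\sup_{\sigma\le\sigma'\le T_0}(\sigma/\sigma')^{1/4}\omega(\sigma')$ has both monotonicity properties, and it is bounded by a multiple of $\sum_{j\ge0}2^{-j/4}\omega(\min\{2^j\sigma,T_0\})$, which has a finite Dini integral.}
\item[(iii)] $\B\subset\R^3$ is bounded, open and connected, with smooth boundary and $\int_\B X\,dX=0$.
\item[(iv)] $e$ is smooth near $I$, with $e(I)=1$ and $e'(I)=0$. The form $c=4e''(I)$ is positive definite on symmetric matrices, and sound is slower than light:
\begin{equation}\label{sound}
c\bigl(\sym(w\otimes\xi),\sym(w\otimes\xi)\bigr)<1\qquad(|w|=|\xi|=1).
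\end{equation}
\end{enumerate}
The singular hypersurface is $\{t=0\}$. In black holes the relevant modulus is $\omega(\sigma)\sim|\log\sigma|^{-p}$ with $p>1$. This allows a metric that is not H\"older continuous and has Christoffel symbols that are not square integrable.

Fix an unstrained state $z_*=(g(0,0),v_*,F_*)$. That is, $(1,v_*)$ is any timelike vector at the origin and $C(z_*)=I$. Initial data are values of $(\phi,\p_t\phi)$ at $t=-T$, with higher time derivatives computed from \eqref{eq}. We call smooth data \emph{compatible} if all formal time derivatives of \eqref{bc} vanish at $t=-T$. For $0<\rho\le\ell$, set
\begin{equation}\label{Ndef}
N_\rho(t)=\sum_{k=2}^4\rho^{k-7/2}\sup_{y\in\R^3}\norm{\p^k\phi(t)}_{L^2(\B_\ell\cap B_\rho(y))},
\end{equation}
where $\p^k$ denotes all spacetime derivatives of order $k$. Like $\norm{\p^2\phi}_{L^\infty}$, this is an inverse time. It measures how fast the body accelerates, turns and deforms.

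\begin{thm}\label{main}
Assume \textup{(i)--(iv)}. There are constants $\eta,K>0$ with the following property. Let $0<T\le\eta$ and $\ell>0$, and take compatible data on $\B_\ell$ that satisfy
\begin{equation}\label{data}
\norm{\phi}_{L^\infty}+\norm{\p\phi-(v_*,F_*)}_{L^\infty}+T\,N_{\min\{\ell,T\}}\le\eta\qquad\text{at }t=-T.
\end{equation}
\begin{enumerate}
\item[(a)] The problem \eqref{eq}--\eqref{bc} has a unique smooth solution on $[-T,0)\times\overline{\B}_\ell$, and
\begin{equation}\label{rate}
\norm{\p^2\phi(t)}_{L^\infty}\le\frac{K}{|t|}\Bigl(\omega(|t|)+(|t|/T)^{1/2}\Bigr).
\end{equation}
\item[(b)] The solution extends to a $C^1$ map on $[-T,0]\times\overline{\B}_\ell$. Up to and including $t=0$, the map $\phi(t,\cdot)$ is an embedding, the world lines are timelike, and the four-velocity, strain and stress are continuous.
\item[(c)] If $\ell\le T$, then
\begin{equation}\label{strain}
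\sup_{[-T,0]\times\B_\ell}|C-I|\le K\bigl(\Theta(\ell)+(\ell/T)^{1/2}\bigr).
\end{equation}
\end{enumerate}
Moreover, for any $\eta>0$ and all sufficiently small $T$, compatible data satisfying \eqref{data} exist for every $\ell\in(0,T]$.
\end{thm}

This confirms Ori's prediction for elastic test bodies at singularities satisfying \eqref{dini}. It also shows that, for a fixed time of fall, the largest strain a body suffers tends to zero with its size. In Section \ref{bh} we verify (i) and (ii) for the mass inflation metric, for dynamical charged black holes, and for the vacuum spacetimes of \cite{OF}. We show there that \eqref{strain} is sharp.

The proof is given in Section \ref{proof}. We divide $[-T,0)$ into geometrically shrinking intervals and rescale each one, so that the metric becomes nearly constant. On each interval a uniformly local Sobolev norm grows by at most a fixed factor, plus a contribution from the metric. Passing to the next scale gains more than this factor. Iterations of this kind are familiar from Campanato's method in elliptic theory \cite{Ca}. On a single scale we apply energy estimates to time derivatives and recover the other derivatives by elliptic estimates, following \cite{DH,Ko}. The use of a rescaling to reduce the resulting triangular elliptic system to constant coefficients is taken from Andersson and Oliynyk \cite{AO}. As in \cite{So}, it is essential that a null hypersurface is spacelike for sound waves.

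The estimate on a single scale must be uniform in the size of the body, and here the known arguments do not suffice. For small bodies we cannot afford the lower order term in Korn's inequality, and the energy does not control rotations. We recover them from an almost conserved angular momentum.

\begin{rem}
Condition \eqref{data} says that the initial rates of change are too small to alter the state appreciably in time $T$. Some such condition is to be expected even in Minkowski space, where elastic waves can break on the time scale $1/\norm{\p^2\phi}_{L^\infty}$. If $N_{\min\{\ell,T\}}(-T)\lesssim1+\omega(T)/T$, which is the size of the bound on the Christoffel symbols, then the last term in \eqref{data} tends to zero with $T$.
\end{rem}

\section{Preliminaries}

\subsection{Notation}
Greek indices run from $0$ to $3$ and Latin indices from $1$ to $3$. For functions on the body, $D$ is the gradient in $X$, $\p=(\p_t,D)$, and a dot denotes $\p_t$. A bar over a function denotes its mean over the body at a fixed time. A subscript $*$ denotes evaluation at $z_*$. We write
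\[
u_k=\p_t^k\phi,\qquad S=e'(C),\qquad U_\flat=(U_a),\qquad \xi=F^TU_\flat,\qquad
A^{\mu\nu}=\frac{\p\Pi^\mu}{\p(\p_\nu\phi)}.
\]
The $3\times3$ matrices $A^{\mu\nu}(z)$ satisfy $(A^{\mu\nu})^T=A^{\nu\mu}$.

\subsection{Function spaces and constants}
On $\B_L$ with $L\ge1$ we use the uniformly local norms
\[
\norm{u}_m=\sup_{y\in\R^3}\norm{u}_{H^m(\B_L\cap B_1(y))}.
\]
For $L=1$ these are equivalent to the norms of $H^m(\B)$. The constants implicit in $\lesssim$ and $O(\cdot)$ depend only on $\B$, $e$ and $z_*$, except in Section \ref{bh}, where they may also depend on the spacetime.

\subsection{Structure of the equations}

\begin{lem}\label{struct}
The momenta are
\begin{equation}\label{Pi}
\Pi^i_a=2\kappa(hFS)_{ai},\qquad \Pi^0=-eU_\flat+2hFS\xi .
\end{equation}
At $z_*$, the Hessian of $\mathcal L$ in the direction $(v',F')$ is
\begin{equation}\label{hess}
-\kappa_*^{-1}|w|^2+\kappa_*\,c(\varepsilon,\varepsilon),\qquad
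w=F_*^{-1}v',\quad \varepsilon=\sym\bigl(F_*^{-1}F'+\kappa_*^{-1}w\otimes\xi_*\bigr).
\end{equation}
If $z$ takes values in a sufficiently small neighbourhood of $z_*$, then $A^{00}(z)$ is uniformly negative definite, and there are $c_0,c_1>0$, independent of $L\ge1$, such that
\begin{equation}\label{gard}
\int_{\B_L}\p_iu\cdot A^{ij}(z)\p_ju\ge c_0\norm{Du}_{L^2}^2-c_1\norm{u}_{L^2}^2,\qquad u\in H^1(\B_L).
\end{equation}
\end{lem}

\begin{proof}
We have $\p\kappa/\p v^a=-U_a$ and $\p U_a/\p v^b=h_{ab}/\kappa$. The variation of $C$ is therefore $2\sym(F^ThF'+\kappa^{-1}F^Thv'\otimes\xi)$, which gives \eqref{Pi}. Formula \eqref{hess} follows because $e'(I)=0$ and $F_*^Th_*=F_*^{-1}$.

Let $F_j$ be the columns of $F$. At $z_*$, the vectors $U$ and $(0,F_j)+\xi_jU$ form an orthonormal frame, on which $dt$ takes the values $1/\kappa$ and $\xi_j/\kappa$. Hence $g^{00}(0,0)=\kappa_*^{-2}(|\xi_*|^2-1)$, and (i) gives $|\xi_*|\le1$. By \eqref{sound} and \eqref{hess}, $A_*^{00}$ is negative definite. For $z=z_*$, \eqref{gard} follows from \eqref{hess} and Korn's inequality \eqref{korn1} applied to $F_*^{-1}u$. Both properties survive a uniformly small change of the coefficients.
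\end{proof}

\subsection{Rescaling}\label{scaling}
If $\phi$ solves \eqref{eq}--\eqref{bc} on $\B_\ell$, then $\rho^{-1}\phi(t_0+\rho t,\rho X)$ solves the same problem on $\B_{\ell/\rho}$ for the metric with components $g_{\mu\nu}(t_0+\rho t,\rho x)$. The state is unchanged. The norm $N_1$ of the rescaled solution equals $\rho N_\rho$ of the original one.

\section{Estimates on a single scale}

In this section $N=N_1=\sum_{k=2}^4\norm{\p^k\phi}_0$. The following proposition covers a large body for a unit time, and a unit body for a long time.

\begin{prop}\label{step}
There are $\delta\in(0,1)$ and $K_0\ge1$ such that the following holds. Let $L\ge1$ and $0<\ep\le1$, with $L=1$ or $\ep=1$. Let $\phi$ be a smooth solution on $[0,\tau]\times\overline{\B}_L$, $\tau\le1/\ep$, for a smooth metric that satisfies $|\p^\alpha g|\le\beta\ep^{|\alpha|}$, $1\le|\alpha|\le4$, on the world tube. Suppose that
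\[
\beta\le\delta,\qquad |z-z_*|\le\delta,\qquad N\le\delta\ep\qquad\text{for }0\le t\le\tau .
\]
Then
\begin{equation}\label{stepA}
N(t)\le K_0\bigl(N(0)+\beta\ep\bigr)\qquad(0\le t\le\tau).
\end{equation}
If $L=1$, then in addition
\begin{equation}\label{stepB}
\norm{C(t)-I}_{L^\infty}\le K_0\bigl(N(t)+\beta\ep\bigr).
\end{equation}
\end{prop}

The proof occupies the rest of this section. Implicit constants are independent of $\delta$ once $\delta$ is small. Put
\[
M=N+\beta\ep,\qquad R=\delta N+\beta\ep,\qquad Q(t)^2=M(0)^2+\ep\int_0^tM^2 .
\]
We will use the elementary bounds
\begin{equation}\label{elem}
M\le2\delta\ep,\qquad M^2\lesssim\delta M\le R\le M,\qquad \ep\int_0^tM\le Q(t).
\end{equation}
Our aim is the inequality
\begin{equation}\label{aim}
N^2\lesssim Q^2+RM.
\end{equation}
Since $\beta\ep\le Q$, it gives $M^2\lesssim Q^2+\delta M^2+QM$. For small $\delta$ we obtain $M^2\lesssim Q^2$, and \eqref{stepA} follows from Gronwall's inequality and $\ep\tau\le1$.

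\subsection{Nonlinear terms}
Let $\gamma'=(\p_ag)(t,\phi)$. The chain rule, $N\le\ep$ and Lemma \ref{sob} give
\[
|\p\gamma|+|\gamma'|\lesssim\beta\ep,\qquad
\norm{\p^{k+1}\gamma}_0+\norm{\p^k\gamma'}_0\lesssim\beta\ep^2\quad(1\le k\le3).
\]
For the second bound, note that each term contains either a derivative of $g$ of order at least two, or $\p g$ multiplied by $\p^{k+1}\phi$. It follows that $\norm{\p^kz}_{3-k}\lesssim M$ for $1\le k\le3$, and that $|\p z|\lesssim M$. By Lemma \ref{sob},
\[
\norm{\p^{k_1}z\cdots\p^{k_j}z}_0\lesssim M^2\qquad(j\ge2,\ k_i\ge1,\ k_1+\dots+k_j\le4).
\]
Define $p_k^\mu=\p_t^k\Pi^\mu-A^{\mu\nu}(z)\p_\nu u_k$. This equals $(\p\Pi^\mu/\p\gamma)\,\p_t^k\gamma$ plus products of the above type, of total order $k$, with coefficients that are smooth in $z$. Applying the chain rule to $\Pi^\mu$, $p_k^\mu$ and $f$, we find for $1\le k\le3$ and $1\le|\alpha|\le3$ that
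\begin{gather}
\norm{\p^\alpha\Pi^\mu-A_*^{\mu\nu}\p^\alpha\p_\nu\phi}_0\lesssim R,\label{nlA}\\
\norm{p_k}_0\lesssim R,\qquad\norm{\dot p_k}_0\lesssim\ep M,\label{nlB}\\
|f|\lesssim\beta\ep,\qquad\norm{\p^kf}_0\lesssim\beta\ep^2.\label{nlC}
\end{gather}

\subsection{Hyperbolic estimates}
For $1\le k\le3$ we have
\[
\p_\mu\bigl(A^{\mu\nu}\p_\nu u_k+p_k^\mu\bigr)=\p_t^kf,\qquad
n_i\bigl(A^{i\nu}\p_\nu u_k+p_k^i\bigr)=0 .
\]
If $L=1$, let $\chi=1$. If $L>1$, so that $\ep=1$, let $\chi=\exp(-\sqrt{1+|X-y|^2})$ with $y\in\R^3$. In both cases $|D\chi|\le\ep\chi$, and $\sup_y\norm{\chi u}_{L^2}$ is equivalent to $\norm{u}_0$. Define
\[
H_k=\int_{\B_L}\chi^2\Bigl(-\tfrac12\dot u_k\cdot A^{00}\dot u_k+\tfrac12\p_iu_k\cdot A^{ij}\p_ju_k+p_k^i\cdot\p_iu_k\Bigr).
\]
Multiply the equation by $-\chi^2\dot u_k$ and integrate by parts. There is no boundary term, and the terms $\dot u_k\cdot A^{0j}\p_j\dot u_k$ and $\p_i\dot u_k\cdot A^{i0}\dot u_k$ cancel. We are left with
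\[
|\dot H_k|\lesssim\int_{\B_L}\chi^2|\p u_k|\Bigl((|\dot z|+\ep)|\p u_k|+\ep|p_k|+|\dot p_k|+|\p_t^kf|\Bigr)\lesssim\ep M^2 .
\]
Therefore
\begin{equation}\label{Hk}
|H_k|\lesssim Q^2.
\end{equation}
Applying \eqref{gard} to $\chi u_k$ and using \eqref{nlB}, we get $\norm{\p u_k}_0\lesssim Q+R+\norm{u_k}_0$. Since $\norm{u_k}_0\le\norm{\p u_{k-1}}_0$ for $k=2,3$ and $u_1=v$, this yields
\begin{equation}\label{hyp}
\sum_{k=1}^3\norm{\p u_k}_0\lesssim Q+R+\norm{\p v}_0 .
\end{equation}

\subsection{Elliptic estimates}
Let $b^i=\Pi^i-A_*^{ij}\p_j\phi$. For $k=0,1,2$,
\begin{equation}\label{ellk}
\p_i\bigl(A_*^{ij}\p_ju_k+\p_t^kb^i\bigr)=\p_t^k(f-\dot\Pi^0),\qquad
n_i\bigl(A_*^{ij}\p_ju_k+\p_t^kb^i\bigr)=0 .
\end{equation}
By \eqref{nlA}, $\norm{\p^\alpha b^i-A_*^{i0}\p^\alpha v}_0\lesssim R$ for $1\le|\alpha|\le3$. Set $Y_k=\norm{\p u_k}_{3-k}$ for $1\le k\le3$. For $k=1,2$ we then have
\begin{align*}
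\norm{\p_t^k(f-\dot\Pi^0)}_{2-k}&\lesssim Y_{k+1}+R,\\
\norm{\p_t^kb}_{3-k}+\norm{u_{k+1}}_{3-k}&\lesssim Y_{k+1}+\norm{\p u_k}_0+R .
\end{align*}
Lemma \ref{ell} gives $Y_k\lesssim Y_{k+1}+\norm{\p u_k}_0+R$. As $Y_3=\norm{\p u_3}_0$, we conclude from \eqref{hyp} that
\begin{equation}\label{Y}
Y_1+Y_2+Y_3\lesssim Q+R+\norm{\p v}_0 .
\end{equation}
For $k=0$ we record that
\begin{equation}\label{k0}
\norm{Db}_2+\norm{f-\dot\Pi^0}_2\lesssim Y_1+R .
\end{equation}
Now $N\lesssim\norm{D^2\phi}_2+Y_1+Y_2+Y_3$. So \eqref{aim} follows from the two estimates
\begin{align}
\norm{D^2\phi}_2&\lesssim Y_1+Q+R,\label{remA}\\
\norm{\p v}_0^2&\lesssim Q^2+RM.\label{remB}
\end{align}

\subsection{Large bodies}
Suppose that $L>1$, so that $\ep=1$. Integration in time gives
\[
\norm{\p v(t)}_0+\norm{F(t)-F(0)}_0+\norm{b(t)-b(0)}_0\lesssim M(0)+\int_0^tM\lesssim Q .
\]
This contains \eqref{remB}. Next, subtract \eqref{ellk} with $k=0$ at time $0$ from the same equation at time $t$, and apply Lemma \ref{ell} with $m=2$ to $\phi(t)-\phi(0)$. With \eqref{k0} at both times, this gives \eqref{remA}.

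\subsection{Small bodies}
Suppose now that $L=1$. All integrals are over $\B$. For smooth $\zeta$, the equations imply
\begin{equation}\label{weak}
\int\Pi^i\cdot\p_i\zeta=\int(\dot\Pi^0-f)\cdot\zeta .
\end{equation}

\subsubsection{The strain}
Let $u=\phi-\bar\phi-\bar FX$. Both $u$ and $Du$ have mean zero, and
\begin{equation}\label{taylor}
\Pi^i(z)-\Pi^i(\bar z)=A_*^{ij}\p_ju+O\bigl(\delta|Du|+|v-\bar v|+|\gamma-\bar\gamma|\bigr).
\end{equation}
Take $\zeta=u$ in \eqref{weak}. The constant $\Pi^i(\bar z)$ does not contribute. By \eqref{hess}, \eqref{korn2}, Poincar\'e's inequality and \eqref{k0}, we obtain $\norm{Du}_0\lesssim Y_1+R$ for small $\delta$. Linear functions $\zeta$ show that the mean of $\Pi^i$ obeys the same bound. Hence \eqref{taylor} gives $\norm{\Pi^i}_0\lesssim Y_1+R$.

Apply Lemma \ref{ell} to $u$, with $b^i$ replaced by $\Pi^i-A_*^{ij}\p_ju$. These differ by a constant, so \eqref{k0} still applies, and \eqref{remA} follows. Moreover, $\norm{\Pi^i}_{L^\infty}\lesssim\norm{\Pi^i}_2\lesssim M$. By (iv), $C\mapsto S$ is a diffeomorphism near $I$, and so \eqref{Pi} gives
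\begin{equation}\label{Ssmall}
|S|+|C-I|\lesssim M,\qquad |e-1|\lesssim M^2 .
\end{equation}
This proves \eqref{stepB}.

\subsubsection{The angular velocity}
It remains to prove \eqref{remB}. Put $w=F_*^{-1}v$ and $\mathcal D=\norm{\dot v}_0+\norm{\sym Dw}_0$. Freezing the coefficients of $H_1$ at $z_*$, we see from \eqref{hess}, \eqref{nlB} and \eqref{Hk} that
\begin{equation}\label{D}
\mathcal D^2\lesssim Q^2+RM .
\end{equation}
For an antisymmetric matrix $W$ with $|W|=1$, define
\[
Z(t)=h(\bar z)^{-1}\bar F^{-T}W,\qquad J(t)=\int\Pi^0\cdot ZX .
\]
Then $Z=F_*W+O(\delta)$ and $|\dot Z|\lesssim M$. Because $\int X=0$, Poincar\'e's inequality gives $|J|\lesssim\norm{D\Pi^0}_0\lesssim M$. By \eqref{weak} and \eqref{Pi},
\[
\dot J=\int\Pi^0\cdot\dot ZX+\int f\cdot ZX+2\int\kappa\tr(Z^ThFS).
\]
Using $\int X=0$ again, the first term is $O(M^2)$ and the second is $O(\beta\ep^2)$. In the third, $Z^ThF=W^T+O(M)$ by the choice of $Z$, while $\tr(W^TS)=0$. This term is thus $O(M^2)$ by \eqref{Ssmall}. Altogether $|\dot J|\lesssim\ep M$, and \eqref{elem} gives
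\begin{equation}\label{J}
|J|\lesssim Q .
\end{equation}

We now relate $J$ to the rotation of the body. We have
\[
U_\flat(z)-U_\flat(\bar z)=\kappa_*^{-1}h_*(v-\bar v)+O(R).
\]
Together with \eqref{Pi}, \eqref{Ssmall} and $F_*^Th_*=F_*^{-1}$, this shows that
\begin{equation}\label{Jexp}
J=-\kappa_*^{-1}\int w\cdot WX+2\int S\xi_*\cdot WX+O(R).
\end{equation}
The second integral appears because the slices are not orthogonal to $U$. To bound it, take $\zeta=(\xi_*\cdot X)F_*WX$ in \eqref{weak}. Since $S$ is symmetric and $W$ is antisymmetric,
\[
\Pi^i\cdot\p_i\zeta=2\kappa_*\,S\xi_*\cdot WX+O(R).
\]
By \eqref{hess}, $A_*^{0j}\p_jv$ depends only on $\sym Dw$. Hence \eqref{nlA} and \eqref{nlC} give $\norm{\dot\Pi^0-f}_0\lesssim\mathcal D+R$, and the second integral in \eqref{Jexp} is $O(\mathcal D+R)$. With \eqref{J}, we conclude that
\[
\Bigl|\int w\cdot WX\Bigr|\lesssim Q+\mathcal D+R .
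\]
Korn's inequality \eqref{korn3} now gives $\norm{\p v}_0\lesssim Q+\mathcal D+R$. By \eqref{D}, this proves \eqref{remB} and completes the proof of Proposition \ref{step}. \qed

\section{Proof of Theorem \ref{main}}\label{proof}

Fix $\delta$ and $K_0$ as in Proposition \ref{step}, with $\delta$ small enough for Lemma \ref{struct} to apply. Let $K_1$ be the constant of Lemma \ref{resc}, and fix $\lambda\in(0,1/4]$ with $K_0K_1\lambda^{1/2}\le1$. For small $\eta$, \eqref{data} and the continuity of $g$ give $|z-z_*|\le\delta/4$ at $t=-T$. By Theorem \ref{koch}, there is a maximal $t_1\le0$ such that a smooth solution with $|z-z_*|<\delta$ and $\phi\in\mathcal O$ exists on $[-T,t_1)$, and this solution is unique.

\subsection{Iteration over scales}
For those $j\ge0$ with $-\lambda^jT<t_1$, set
\[
T_j=\lambda^jT,\quad \rho_j=\min\{\ell,T_j\},\quad a_j=T_jN_{\rho_j}(-T_j),\quad\beta_j=\lambda^{-4}\omega(T_j).
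\]
Rescale the solution on $I_j=[-T_j,-T_{j+1}]\cap[-T,t_1)$ as in Section \ref{scaling}, with $t_0=-T_j$ and $\rho=\rho_j$. Put $L=\ell/\rho_j$ and $\ep=\rho_j/T_j$. Then $L=1$ or $\ep=1$, the rescaled interval has length at most $1/\ep$, and $N(0)=a_j\ep$. By \eqref{dini}, the derivatives of order $k$ of the rescaled metric, $1\le k\le4$, are bounded by
\[
\rho_j^k(\lambda T_j)^{-k}\omega(T_j)\le\beta_j\ep^k .
\]

Let $\eta'=\max\{\eta,\lambda^{-4}\omega(\eta)\}$. The Dini condition forces $\omega(0^+)=0$, so we may take $\eta$ small enough that $2K_0\eta'<\delta$. We have $a_0\le\eta'$ and $\beta_j\le\eta'$. Suppose that $a_j\le\eta'$. As long as $N\le\delta\ep$, Proposition \ref{step} gives $N\le2K_0\eta'\ep<\delta\ep$. By continuity, the proposition applies on all of $I_j$. In the original variables,
\begin{equation}\label{onIj}
T_jN_{\rho_j}(t)\le K_0(a_j+\beta_j)\qquad(t\in I_j).
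\end{equation}
If $-T_{j+1}<t_1$, then Lemma \ref{resc} gives
\[
a_{j+1}\le\lambda K_1K_0(a_j+\beta_j)\le\lambda^{1/2}(a_j+\beta_j)\le\eta' .
\]
By induction, these inequalities hold for every $j$ under consideration.

The normalization of $\omega$ gives $\beta_i\le\lambda^{-(j-i)/4}\beta_j$ for $i<j$. Hence
\[
a_j\le\lambda^{j/2}a_0+\sum_{i<j}\lambda^{(j-i)/2}\beta_i\lesssim\eta\,(T_j/T)^{1/2}+\omega(T_j).
\]
On $I_j$ we have $|t|\ge\lambda T_j$ and $\omega(|t|)\ge\lambda^{1/4}\omega(T_j)$. So \eqref{onIj}, Lemma \ref{resc} and \eqref{dini} yield
\begin{equation}\label{zrate}
\norm{\p z(t)}_{L^\infty}+N_{\rho_j}(t)\lesssim\frac{\omega(|t|)+\eta\,(|t|/T)^{1/2}}{|t|}\qquad(t\in I_j).
\end{equation}

\subsection{Continuation to the singularity}
The integral of the right side of \eqref{zrate} over $[-T,0)$ is $\Theta(T)+2\eta$. For small $\eta$ it follows that $|z-z_*|\le\delta/2$ and $|\phi|\lesssim\eta$ on $[-T,t_1)$. If $t_1<0$, then $\p^2\phi$ is also bounded there, which contradicts Theorem \ref{koch}. Thus $t_1=0$, and (a) is proved.

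The same integrability shows that $\phi(t)$ and $\p\phi(t)$ converge uniformly as $t\nearrow0$. The extension is $C^1$ and satisfies $|z-z_*|\le\delta/2$. Intrinsic and Euclidean distances in $\overline{\B}_\ell$ are comparable, uniformly in $\ell$, and so
\[
|\phi(t,X)-\phi(t,X')-F_*(X-X')|\lesssim\delta|X-X'| .
\]
For $\delta$ fixed sufficiently small, $\phi(t,\cdot)$ is therefore an embedding. Since $U$, $C$ and $S$ are smooth functions of $z$ near $z_*$, (b) follows.

\subsection{The strain bound}
Let $\ell\le T$. If $t\in I_j$ and $|t|\ge\ell$, then $\rho_j=\ell$ and $L=1$. By \eqref{stepB} and \eqref{zrate},
\[
|C(t)-I|\lesssim\frac{\ell}{|t|}\Bigl(\omega(|t|)+(|t|/T)^{1/2}\Bigr)\le\omega(\ell)+(\ell/T)^{1/2}.
\]
Integrating \eqref{zrate} from $-\ell$, we obtain
\begin{equation}\label{late}
|C(t)-I|\lesssim\omega(\ell)+(\ell/T)^{1/2}+\Theta(\ell)-\Theta(|t|)\qquad(-\ell\le t\le0).
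\end{equation}
The normalization of $\omega$ implies $4\omega\le\Theta$, and (c) follows.

\subsection{Existence of compatible data}
Choose a smooth function $\psi$ that vanishes on $(-\infty,-7/4]$ and equals $1$ on $[-5/4,\infty)$. Set
\[
\hat g=g(0,0)+\psi(t/T)\bigl(g-g(0,0)\bigr).
\]
Near $t=-2T$ this metric is constant, and $\phi=tv_*+F_*X$ is an exact solution with state $z_*$ and $N_\ell=0$. We continue it in the metric $\hat g$.

Let $\ell\le T$. As long as $t\le-T$ and $|z-z_*|<\delta$, we have $|\phi|\lesssim T$. In this region $|\p^\alpha\hat g|\le\beta T^{-|\alpha|}$ for $1\le|\alpha|\le4$, where $\beta\to0$ as $T\to0$ by \eqref{dini} and the continuity of $g$. Rescale by $\ell$ and apply Proposition \ref{step} with $L=1$ and $\ep=\ell/T$. The continuity argument used above gives $TN_\ell+|z-z_*|\lesssim\beta$. For small $T$, Theorem \ref{koch} then shows that the solution is smooth up to $t=-T$, where it satisfies \eqref{data}. Its data there are compatible for $g$, because $\hat g=g$ near $t=-T$. \qed

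\section{Black hole interiors}\label{bh}

\subsection{Mass inflation and sharpness}
Let $d\Sigma^2$ be the round metric on the sphere, and consider the charged Vaidya metric
\begin{equation}\label{vaidya}
g=-\Bigl(1-\frac{2m(t)}{r}+\frac{q^2}{r^2}\Bigr)dt^2+2\,dt\,dr+r^2d\Sigma^2,\qquad
m(t)=\frac{1}{|t|\,|\log|t||^{p}},
\end{equation}
with $p>1$. This mass function is the leading term in Ori's model \cite{O1}. Put $\mu(t)=\int_t^0m=|\log|t||^{1-p}/(p-1)$ and $y=r^2/2-\mu(t)$. Then
\[
g=-\Bigl(1+\frac{q^2}{r^2}\Bigr)dt^2+\frac2r\,dt\,dy+r^2d\Sigma^2,\qquad r^2=2y+2\mu(t).
\]
For any $y_0>0$, assumptions (i) and (ii) hold in the coordinates $x=(y-y_0,\vartheta^1,\vartheta^2)$, with $\omega(\sigma)$ a multiple of $|\log\sigma|^{-p}$.

\begin{thm}\label{sharp}
For the metric \eqref{vaidya}, let $(1,v_*)$ be radial. If $\eta$ is small enough and $T\le\eta$ is fixed, then for all sufficiently small $\ell$ every solution in Theorem \ref{main} satisfies
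\[
|\log\ell|^{1-p}\lesssim\sup_{\B_\ell}|C(0,\cdot)-I|\lesssim|\log\ell|^{1-p}.
\]
\end{thm}

\begin{proof}
The upper bound is \eqref{strain}. Write $\Theta=\Theta(\ell)$, which is a multiple of $|\log\ell|^{1-p}$, and fix $\theta\in(0,1)$. Since $\Theta(\theta\ell)/\Theta\to1$ as $\ell\to0$, \eqref{late} shows that $C-I=o(\Theta)$ at $t=-\theta\ell$.

Let $z_0$ be the state of one particle at $t=-\ell$. By \eqref{zrate}, $|z-z_0|\lesssim\Theta$ on $[-\ell,0]\times\B_\ell$. Let $E=\p/\p\vartheta^1$ and $\zeta=F_0^{-1}E$. Because the reference motion is radial, $\gamma_0(U_0,E)=O(|z_0-z_*|)$. Expanding $C(\zeta,\zeta)=\gamma(F\zeta,F\zeta)+\gamma(U,F\zeta)^2$ about $z_0$, we find
\begin{align*}
C(\zeta,\zeta)={}&\gamma(E,E)+2\gamma_0\bigl(E,(F-F_0)\zeta\bigr)+\gamma_0(U_0,E)^2\\
&+O\bigl(|z_0-z_*|\Theta+\Theta^2\bigr).
\end{align*}

We average over $\B_\ell$ and compare the times $-\theta\ell$ and $0$. By the divergence theorem, $|\p_t\bar F|\lesssim\ell^{-1}\sup|v-v_0|\lesssim\Theta/\ell$. Thus $\bar F$ changes by $O(\theta\Theta)$. Each particle moves by $O(\ell)$, so $\gamma(E,E)$ changes by
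\[
-2\mu(-\theta\ell)\,d\Sigma^2(E,E)+O(\ell)\le-c_2\Theta
\]
for small $\ell$, where $c_2>0$ is independent of $\theta$. The mean of $(C-I)(\zeta,\zeta)$ at $t=0$ is therefore at most
\[
\bigl(-c_2+O(\theta+|z_0-z_*|)+o(1)\bigr)\Theta .
\]
By Section \ref{proof}, $|z_0-z_*|\to0$ as $\eta\to0$. Choosing $\theta$ and $\eta$ small finishes the proof.
\end{proof}

\subsection{Dynamical charged black holes}
Consider a smooth spherically symmetric solution of the Einstein--Maxwell equations with a real massless scalar field $\varphi$, and write $g=-\Omega^2du\,d\ub+r^2d\Sigma^2$. Suppose that its event horizon $\{u=-\infty\}$ settles down to a subextremal Reissner--Nordstr\"om solution $(r_0,\Omega_0)$ of nonzero charge, in the sense of the hypotheses of \cite[Theorem 5.1]{LO}. In particular, on the horizon the gauge is fixed by $\Omega/\Omega_0=1$, and $|\varphi|+|\p_{\ub}\varphi|\lesssim\ub^{-s}$.

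That theorem gives $u_s<0$ such that the solution exists for $u\le u_s$ and $\ub\ge1$, with $r$ bounded away from zero. It also shows that $w=(r-r_0,\varphi,\log(\Omega/\Omega_0))$ satisfies
\begin{equation}\label{LO}
|w|\lesssim\ub^{-s}+|u|^{1-s},\qquad|\p_{\ub}w|\lesssim\ub^{-s},\qquad
|\p_uw|\lesssim\Omega_0^2\ub^{-s}+|u|^{-s}.
\end{equation}
Here $\p_ur_0=\p_{\ub}r_0=-\Omega_0^2/4$. The function $\Omega_0^2$ is a smooth function of $r_0$, and it decays exponentially in $|u+\ub|$. Let $\kappa_\pm>0$ be the surface gravities of the two horizons.

\begin{prop}\label{ems}
Suppose that $s>2$ and that $|\p_{\ub}^k\varphi|\lesssim\ub^{-s}$ on the event horizon for $0\le k\le4$. Then \textup{(i)} and \textup{(ii)} hold near every point of the Cauchy horizon with $u<u_s$, with $t=-e^{-2\kappa_-\ub}$ and $\omega(\sigma)$ a multiple of $|\log\sigma|^{1-s}$.
\end{prop}

The hypothesis is a form of Price's law, for which $s=3$ is the expected rate; compare \cite{DR,Ga}.

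\begin{proof}
Each field equation expresses $\p_u\p_{\ub}$ of one of $r$, $\varphi$, $\log\Omega$ as $\Omega^2$ times a function of $r$, plus a bilinear form in $\p_u(r,\varphi)$ and $\p_{\ub}(r,\varphi)$ with coefficients depending on $r$. Subtracting the background gives
\begin{equation}\label{weq}
\p_u\p_{\ub}w=\Omega_0^2\bigl(G_0w+G_1\p_uw+G_2\p_{\ub}w\bigr)+G_3(\p_uw,\p_{\ub}w),
\end{equation}
where the $G_i$ are smooth in $(r_0,w)$ and $G_3$ is bilinear. Set
\[
b=\Omega_0^2+|\p_uw|,\qquad d=\Omega_0^2(|w|+|\p_uw|)+\ub^{1-s}b .
\]
By \eqref{LO} and the decay of $\Omega_0^2$, we have $\int_{-\infty}^{u_s}b\,du\lesssim1$ and $\int_{-\infty}^{u_s}d\,du\lesssim\ub^{1-s}$.

We claim that $|\p_{\ub}^kw|\lesssim\ub^{1-s}$ and $|\p_u\p_{\ub}^kw|\lesssim d$ for $1\le k\le4$. For $k=1$ this follows from \eqref{LO} and \eqref{weq}. If it holds at all orders below $k$, then applying $\p_{\ub}^{k-1}$ to \eqref{weq} gives
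\[
|\p_u\p_{\ub}^kw|\lesssim b\,|\p_{\ub}^kw|+d .
\]
On the event horizon, $|\p_{\ub}^kw|\lesssim\ub^{-s}$. This follows from the hypothesis, the gauge condition, and Raychaudhuri's equation $\p_{\ub}^2r=2\kappa_+\p_{\ub}r-r(\p_{\ub}\varphi)^2$. Gronwall's inequality in $u$ proves the claim.

Now restrict $u$ to a compact interval, so that $\Omega_0^2$ decays exponentially in $\ub$. By induction on $j$, \eqref{weq} gives $|\p_{\ub}\p_u^jw|\lesssim\ub^{1-s}(1+|\p_u^jw|)$, and $\p_u^jw$ is bounded because $s>2$. Every term on the right of \eqref{weq} contains $\Omega_0^2$ or a $\ub$-derivative of $w$. A further induction on $j+k$ thus yields
\[
|\p_u^j\p_{\ub}^kw|\lesssim\ub^{1-s}\qquad(k\ge1,\ j+k\le4).
\]
Finally, $\p_{\ub}=-2\kappa_-t\p_t$, while $r_0$ and $\Omega_0^2/|t|$ are smooth and positive up to $t=0$. Hence $g$ extends continuously, $g^{00}=0$, and \eqref{dini} holds.
\end{proof}

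\subsection{Vacuum singularities without symmetry}
Ori and Flanagan \cite{OF} constructed vacuum metrics with a null curvature singularity that depend on the maximal number of free analytic functions. Their components are analytic in $t^{1/k}$ and the remaining three coordinates, where $k\ge3$ is odd, and $g^{00}=0$. They satisfy (i) and (ii) with $\omega(\sigma)$ a multiple of $\sigma^{1/(k+1)}$. Theorem \ref{main} therefore applies to all of them.

\section{Discussion and outlook}

Estimate \eqref{late} separates two regimes. Until the remaining time is comparable to the sound crossing time $\ell$, the body adjusts to the metric, and its strain is $O(\omega(\ell)+(\ell/T)^{1/2})$. After that it can no longer adjust, and the remaining change of the metric is converted into strain. Theorem \ref{sharp} shows that, at a mass inflation singularity, this last contribution dominates and decays only logarithmically with the size of the body.

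Several questions remain. For rotating black holes, the expected metric perturbations behave like $\ub^{-p}e^{ia\ub}$ with $\ub\sim|\log|t||$, see \cite{O2}, and such terms satisfy \eqref{dini}. We have not derived the fourth order bounds \eqref{dini} for the spacetimes of \cite{DL,Gu,LS}, so the application to them is conditional on these bounds. Our theorem is local near the singularity and, unlike \cite{So}, neglects the gravitational field of the matter. Including that field would require a transmission problem for the metric, of the type solved in \cite{AO,AOS}, on a singular background. Finally, we make no claim about motion beyond $t=0$, where the metric itself is not determined.

\appendix

\section{Calculus inequalities}

The domains $\B_L$, $L\ge1$, are covered by interior balls and boundary charts whose size and derivative bounds are independent of $L$. Sobolev's inequality in these charts gives the following.

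\begin{lem}\label{sob}
Uniformly in $L\ge1$,
\[
\norm{u}_{L^\infty}\lesssim\norm{u}_2,\qquad
\sup_y\norm{u}_{L^6(\B_L\cap B_1(y))}\lesssim\norm{u}_1,\qquad
\norm{uw}_0\lesssim\norm{u}_1\norm{w}_1 .
\]
\end{lem}

The next lemma is a variant of the rescaling estimates in \cite[Appendix D]{AO}.

\begin{lem}\label{resc}
There is $K_1\ge1$ such that $\norm{\p^2\phi}_{L^\infty}+N_{\rho'}\le K_1N_\rho$ whenever $0<\rho'\le\rho\le\ell$.
\end{lem}

\begin{proof}
By scaling we may take $\rho=1$ and $\ell\ge1$. By H\"older's inequality and Lemma \ref{sob}, the $L^2$ norms of $\p^2\phi$, $\p^3\phi$ and $\p^4\phi$ on $\B_\ell\cap B_{\rho'}(y)$ are bounded by multiples of $(\rho')^{3/2}N_1$, $\rho'N_1$ and $N_1$, respectively. Insert these bounds in \eqref{Ndef}. The $L^\infty$ bound is contained in Lemma \ref{sob}.
\end{proof}

We use Korn's inequality \cite[Chapter III]{DuL} in three forms. All norms here are $L^2$ norms, and $W$ ranges over antisymmetric matrices with $|W|=1$:
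\begin{align}
\norm{Dw}&\lesssim\norm{\sym Dw}+\norm{w}&&\text{on }\B_L,\ L\ge1,\label{korn1}\\
\norm{Dw}&\lesssim\norm{\sym Dw}+\Bigl|\int Dw\Bigr|&&\text{on }\B,\label{korn2}\\
\norm{Dw}&\lesssim\norm{\sym Dw}+\sup_W\Bigl|\int w\cdot WX\Bigr|&&\text{on }\B.\label{korn3}
\end{align}
The first follows from the case $L=1$ by scaling. For the others, $w$ differs in $H^1(\B)$ by $O(\norm{\sym Dw})$ from a field $w_0+W'X$ with $W'$ antisymmetric. On such fields the last terms control $|W'|$, since $\int_\B X=0$.

\section{Elliptic estimates}

\begin{lem}\label{ell}
Let $L\ge1$ and $0\le m\le2$. If $u$, $b^i$ and $q$ are smooth on $\overline{\B}_L$ and
\[
\p_i(A_*^{ij}\p_ju+b^i)=q\ \text{ in }\B_L,\qquad n_i(A_*^{ij}\p_ju+b^i)=0\ \text{ on }\p\B_L,
\]
then $\norm{Du}_{m+1}\lesssim\norm{q}_m+\norm{b}_{m+1}+\norm{Du}_0$, uniformly in $L$.
\end{lem}

\begin{proof}
The operator is coercive by \eqref{gard}. The local regularity theorems for coercive systems \cite[Theorems 4.16 and 4.18]{Mc} state that, for nested interior balls or boundary charts $V\subset V'$,
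\[
\norm{u}_{H^{m+2}(V)}\lesssim\norm{\p_i(A_*^{ij}\p_ju)}_{H^m(V')}+\norm{n_iA_*^{ij}\p_ju}_{H^{m+1/2}(\Gamma')}+\norm{u}_{H^1(V')},
\]
where $\Gamma'$ is the part of $\p\B_L$ in the larger chart. The constants are uniform over our charts. Apply this to $u$ minus its mean over $V'$, use the trace and Poincar\'e inequalities, and take the supremum over the charts.
\end{proof}

\section{Local existence}

We use the following case of \cite[Theorem 1.1]{Ko}. The smooth version follows by applying that theorem at every Sobolev order, since its continuation criterion does not depend on the order.

\begin{thm}\label{koch}
Consider \eqref{eq}--\eqref{bc} on a bounded smooth domain, with $\Pi^\mu$ and $f$ smooth functions of $(t,\phi,\p\phi)$ on an open set $\mathcal U$. Suppose that $(A^{\mu\nu})^T=A^{\nu\mu}$, that $A^{00}$ is uniformly negative definite, and that \eqref{gard} holds for all continuous arguments with values in $\mathcal U$. Then smooth compatible data at $t_0$ with values in $\mathcal U$ have a unique maximal smooth solution, defined on an interval $[t_0,t_1)$. If $t_1<\infty$, then either the range of $(t,\phi,\p\phi)$ is not relatively compact in $\mathcal U$, or $\int_{t_0}^{t_1}\norm{\p^2\phi}_{L^\infty}\,dt=\infty$.
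\end{thm}

By Lemma \ref{struct}, these hypotheses hold on the set where $t<0$, $\phi\in\mathcal O$ and $|z-z_*|<\delta$.

\end{document}
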